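\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\So}{\mathcal{S}_0}
\newcommand{\Fo}{\mathcal{F}_0}
\newcommand{\dS}{\partial\mathcal{S}_0}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of the massive point vortex limit for a small body in a two dimensional perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Glass, Lacave and Sueur: a rigid body which shrinks with fixed mass and circulation, in a planar perfect fluid with vorticity in $L^p$, $p>2$, becomes a massive point vortex driven by a Kutta-Joukowski force. The proof rests on one elliptic estimate in a fixed domain and one exact formula for the pressure force. It uses neither the energy nor a uniform bound on the support of the vorticity.
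\end{abstract}

\section{Introduction}

This paper is devoted to a new proof of the main result of \cite{GLS}, which describes the limit motion of a shrinking heavy body in a planar ideal fluid.

We start with the model for a body of given size. Let $\So$ be the closure of a smooth Jordan domain and $\Fo:=\R^2\setminus\So$. The origin is placed at the initial center of mass. At time $t$ the body occupies $\mathcal S(t)=h(t)+Q(t)\So$, where $Q(t)$ is the rotation of angle $\theta(t)$, and a fluid of density $1$ fills $\mathcal F(t):=\R^2\setminus\mathcal S(t)$. With $r:=\theta'$, the velocity $u$ and the pressure $P$ satisfy
\begin{gather}
\partial_t u+(u\cdot\nabla)u+\nabla P=0,\qquad \div u=0\quad\text{in }\mathcal F(t),\label{Euler}\\
u\cdot n=\big(h'+r(x-h)^\perp\big)\cdot n\quad\text{on }\partial\mathcal S(t),\qquad \lim_{|x|\to\infty}u=0,\label{BC}\\
mh''=\int_{\partial\mathcal S(t)}Pn\,ds,\qquad \mathcal J r'=\int_{\partial\mathcal S(t)}P\,(x-h)^\perp\cdot n\,ds,\label{Newton}\\
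u|_{t=0}=u_0,\qquad (h,\theta)(0)=(0,0),\qquad (h',r)(0)=(\ell_0,r_0).\label{Init}
\end{gather}
The constants $m>0$ and $\mathcal J>0$ are the mass and the moment of inertia, and $x^\perp:=(-x_2,x_1)$. We write $\tau$ for the counterclockwise unit tangent, and $n=\tau^\perp$ is the normal pointing into the body. The vorticity is $w:=\curl u=\partial_1u_2-\partial_2u_1$.

Throughout the paper we fix $p\in(2,+\infty]$ and set
\[
\sigma:=p\ \text{ if } p<\infty,\qquad \sigma:=3\ \text{ if } p=\infty,\qquad \alpha:=1-2/\sigma\in(0,1).
\]
The solutions under consideration come from the following result, see \cite[Theorem 1]{GLS} and \cite{GS}.

\begin{Theorem}\label{Cauchy}
Let $u_0\in C^0(\overline{\Fo};\R^2)$ be divergence free and satisfy \eqref{BC} at $t=0$, with $\curl u_0\in L^p_c(\overline{\Fo})$. Then \eqref{Euler}--\eqref{Init} has a global solution such that $(h,\theta)$ is of class $C^2$ and
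\[
u,\ \nabla u,\ \partial_tu,\ \nabla P\in L^\infty_{loc}(\R^+;L^\sigma(\mathcal F(t))).
\]
For each $t$ the vorticity $w(t)$ is compactly supported. The norms $\|w(t)\|_{L^q}$, $1\leq q\leq p$, and the circulation $\int_{\partial\mathcal S(t)}u\cdot\tau\,ds$ do not depend on $t$.
\end{Theorem}

For $p=\infty$ the statement in \cite{GLS} gives a log-Lipschitz velocity. Its $W^{1,3}$ regularity is the usual Calder\'on-Zygmund estimate for a div/curl system, which is part of the construction given there.

We now let the body shrink. Fix $\gamma,r_0\in\R$, $\ell_0\in\R^2$, $w_0\in L^p_c(\R^2)$ and $m,\mathcal J_0>0$. For $\eps\in(0,1]$, take the body $\eps\So$, with mass $m$ and moment of inertia $\eps^2\mathcal J_0$. Let $u_0^\eps$ be the divergence free field on $\eps\Fo$ which satisfies \eqref{BC} at $t=0$, whose curl is the restriction of $w_0$, and whose circulation around the body is $\gamma$. Let $(h^\eps,\theta^\eps,u^\eps)$ be any corresponding solution with the properties listed in Theorem~\ref{Cauchy}. We extend $u^\eps$ and $w^\eps$ by $0$ in the body, and we set
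\[
H(x):=\frac{x^\perp}{2\pi|x|^2},\qquad K[w]:=H*w .
\]
The result to be proved is \cite[Theorem 2]{GLS}.

\begin{Theorem}\label{Main}
Let $T>0$. Every sequence $\eps\to0^+$ has a subsequence along which:
\begin{itemize}
\item $h^\eps\to h$ and $\eps\theta^\eps\to0$ weakly-$*$ in $W^{2,\infty}(0,T)$,
\item $w^\eps\to w$ in $C^0([0,T];L^p(\R^2)\text{-weak})$, with the weak-$*$ topology if $p=\infty$,
\item $u^\eps\to\tilde u+\gamma H(\cdot-h(t))$ in $C^0([0,T];L^q_{loc}(\R^2))$ for all $q<2$, where $\tilde u:=K[w]$.
\end{itemize}
The limit satisfies
\begin{gather}
\partial_tw+\div\big([\tilde u+\gamma H(x-h(t))]\,w\big)=0\quad\text{in }[0,T]\times\R^2,\label{LimFluid}\\
mh''(t)=\gamma\big(h'(t)-\tilde u(t,h(t))\big)^\perp,\label{LimSolid}\\
w|_{t=0}=w_0,\qquad h(0)=0,\qquad h'(0)=\ell_0.\label{LimInit}
\end{gather}
\end{Theorem}

\begin{Remark}
The fluid equation and its initial condition mean that, with $u:=\tilde u+\gamma H(\cdot-h)$, every $\psi\in C_c^\infty([0,T)\times\R^2)$ satisfies
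\begin{equation}\label{Weak}
\int_0^T\!\!\int_{\R^2}w\,(\partial_t\psi+u\cdot\nabla\psi)\,dx\,dt+\int_{\R^2}w(0,x)\psi(0,x)\,dx=0 .
\end{equation}
\end{Remark}

\begin{Remark}
One may also extend $u^\eps$ by the velocity of the body. By Proposition~\ref{Apriori} below, this changes $u^\eps$ by $O(\eps^{2/q})$ in $L^q$.
\end{Remark}

Let us compare the argument with earlier ones. The proof in \cite{GLS} first bounds the velocity of the body. For this it combines a renormalized energy, the explicit Green function given by the Riemann map, a velocity estimate from the work of Iftimie, Lopes Filho and Nussenzveig Lopes on a fixed obstacle \cite{ILN}, and a control of the support of the vorticity by renormalized transport. It then computes the force by two successive approximations of the velocity and Blasius' lemma, and treats the rotation by a non-stationary phase argument. Later papers deal with other regimes: a light body in \cite{GLS2}, an irrotational fluid in a cavity in \cite{GMS}, and several bodies in a cavity in \cite{GS2}. They rely on normal forms and modulated energies, and the vorticity there is bounded and vanishes near the small bodies.

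Here we reverse the order and compute the force first. After subtraction of $K[w^\eps]$, the velocity is a harmonic field outside the body, which Lemma~\ref{Ext} estimates at the scale of the body. One identity, Proposition~\ref{Exact}, then gives the force and the torque together. Its main term is linear in the velocity of the body, and its quadratic terms carry a factor $\eps$. So the uniform bounds follow from Gronwall's lemma, and the same identity gives the limit equation. The rotation is handled by multiplying the torque equation by the angular velocity. Besides Theorem~\ref{Cauchy}, which concerns a fixed $\eps$, we only quote textbook facts, the main ones being Schauder's estimate for the Laplacian and Hardy's inequality.

Several ingredients are borrowed. The Bernoulli form of the equation in the body frame, the use of the Kirchhoff potentials, the comparison with $K[w^\eps]$ and the observation \eqref{Osc} are in \cite{GLS}. Lemma~\ref{Lamb} is attributed to Lamb \cite{Lamb}. It is used in place of Blasius' lemma in \cite{GMS} and in Sueur's notes \cite[Lemma 2.15]{Sueur}, which point out that it shortens the irrotational computation. Remainders growing as in \eqref{Acc} appear in the normal form of \cite{GLS2}. Finally, expressing a force through the vorticity bound to the body, as in Proposition~\ref{Exact}, is a classical idea, see \cite{Saffman}.

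Section~\ref{Sec:Rep} collects the elliptic facts, and Section~\ref{Sec:Frame} rewrites the system at the scale of the body. The force is computed in Section~\ref{Sec:Force}, and the uniform bounds are deduced in Section~\ref{Sec:Apriori}. Theorem~\ref{Main} is proved in Section~\ref{Sec:Limit}. Three integrations by parts are justified in Section~\ref{Sec:Tech}.

\section{Representation of the velocity}\label{Sec:Rep}

We write $\langle y\rangle:=1+|y|$, and $q'$ for the exponent conjugate to $q$.

\subsection{Biot-Savart operator}

For $1<q<2$ the function $H(\cdot-e)-H$ belongs to $L^q(\R^2)$, and by scaling
\begin{equation}\label{Htrans}
\|H(\cdot-e)-H\|_{L^q(\R^2)}=C_q|e|^{2/q-1}.
\end{equation}
We take $q=\sigma'$ and note that $H\in L^{\sigma'}+L^\infty$. H\"older's inequality then gives
\begin{equation}\label{BS}
\sup_{x}\int_{\R^2}\frac{|w(z)|}{|x-z|}\,dz+\|K[w]\|_{C^\alpha(\R^2)}\leq C\big(\|w\|_{L^1}+\|w\|_{L^\sigma}\big),
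\end{equation}
where the $C^\alpha$ norm includes the sup norm. The field $K[w]$ is divergence free, its curl is $w$, and it vanishes at infinity when $w$ has compact support.

\subsection{Harmonic fields}

We call a vector field $Z$ \emph{harmonic} if it is continuous on $\overline{\Fo}$, divergence free and curl free in $\Fo$, vanishes at infinity, and has zero flux through $\dS$. Then $Z_1-iZ_2$ is holomorphic. If $\Gamma$ is the circulation of $Z$ along $\dS$, the Laurent expansion at infinity gives
\begin{equation}\label{Laurent}
Z=\Gamma H+O(|y|^{-2}).
\end{equation}
If $\Gamma=0$, then $Z_1-iZ_2$ has a primitive in $\Fo$, so that
\begin{equation}\label{Pot}
Z=\nabla\Phi=\nabla^\perp\Psi\quad\text{with}\quad \Phi,\Psi=O(|y|^{-1}).
\end{equation}
We fix a point $y_0$ in the interior of $\So$.

\begin{Lemma}\label{Ext}
Let $b\in C^\alpha(\dS;\R^2)$ satisfy $\int_{\dS}b\cdot n\,ds=0$. There is a unique harmonic field $N[b]$ with zero circulation such that $N[b]\cdot n=b\cdot n$ on $\dS$. Moreover
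\[
|N[b](y)|\leq C\|b\|_{C^\alpha}\langle y\rangle^{-2}\quad\text{on }\overline{\Fo}.
\]
\end{Lemma}

\begin{proof}
We use the Kellogg-Schauder estimate \cite[Theorems 8.33 and 8.34]{GT}: in a smooth bounded domain $D$, harmonic extension is a bounded operator from $C^{1,\alpha}(\partial D)$ to $C^{1,\alpha}(\overline D)$.

Let $g$ be the primitive of $b\cdot n$ along $\dS$ with zero mean. The inversion $I(y):=(y-y_0)/|y-y_0|^2$ maps $\Fo\cup\{\infty\}$ onto a smooth bounded domain $D$. Let $\psi$ be the harmonic extension of $g\circ I^{-1}$ to $D$, and set $N[b]:=\nabla^\perp(\psi\circ I)$. The function $\psi\circ I$ is harmonic in $\Fo$, and $N[b]\cdot n=\partial_\tau g=b\cdot n$. The bound follows from $\|\nabla\psi\|_{L^\infty}\leq C\|b\|_{C^\alpha}$ and $|DI(y)|=|y-y_0|^{-2}$. By \eqref{Laurent} it forces the circulation to vanish.

If $Z$ is the difference of two solutions, then \eqref{Pot} gives $\int_{\Fo}|Z|^2\,dy=\int_{\dS}\Phi\,Z\cdot n\,ds=0$.
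\end{proof}

In particular $H_0:=H(\cdot-y_0)-N[H(\cdot-y_0)]$ is a bounded harmonic field, tangent to $\dS$, and $H_0-H=O(|y|^{-2})$ at infinity. We have
\begin{equation}\label{Zeta}
\int_{\dS}H_0\cdot\tau\,ds=1,\qquad\text{and we set}\qquad \zeta:=\int_{\dS}(H_0\cdot\tau)\,y\,ds\in\R^2 .
\end{equation}

\subsection{Rigid fields}

A \emph{rigid field} is a field $\eta(y)=a+\beta y^\perp$ with $a\in\R^2$ and $\beta\in\R$. Its Kirchhoff potential $\Phi_\eta$ is defined by $N[\eta]=\nabla\Phi_\eta$ as in \eqref{Pot}, and is linear in $\eta$. The following identity of Lamb is proved in Section~\ref{Sec:Tech}.

\begin{Lemma}\label{Lamb}
If $Z$ is harmonic and $\eta$ is rigid, then
\[
\frac12\int_{\dS}|Z|^2\,\eta\cdot n\,ds=\int_{\dS}(Z\cdot n)(Z\cdot\eta)\,ds .
\]
\end{Lemma}

\section{Equations in the body frame}\label{Sec:Frame}

Except in Section~\ref{Sec:Limit}, we drop the superscript $\eps$ from now on. The constants $C$, and those implied by $O(\cdot)$ in Sections~\ref{Sec:Frame} and~\ref{Sec:Force}, depend only on $\So$, $p$, $m$, $\mathcal J_0$, $\gamma$ and $\|w_0\|_{L^1}+\|w_0\|_{L^\sigma}$. Since $\|w(t)\|_{L^q}\leq\|w_0\|_{L^q}$, the right hand side of \eqref{BS} is such a constant.

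\subsection{Velocity equation}

We use the variable $y$ defined by $x=h(t)+\eps Q(t)y$, for which the fluid domain is $\Fo$, and we set
\[
v(t,y):=Q^Tu(t,x),\quad k(t,y):=Q^TK[w](t,x),\quad \omega(t,y):=w(t,x),\quad \Pi(t,y):=P(t,x).
\]
Thus $\curl v=\eps\omega$ in $\Fo$ and $\curl k=\eps\omega$ in $\R^2$. For the body we set
\[
\rho:=\eps r,\qquad \xi(t,y):=Q^Th'+\rho y^\perp,\qquad W:=h'-K[w](t,h),\qquad Y:=1+|h'|+|\rho| .
\]
Then $v\cdot n=\xi\cdot n$ on $\dS$, and the circulation of $v$ is $\gamma/\eps$. The chain rule gives
\begin{equation}\label{Chain}
\eps\partial_tv=\eps Q^T\partial_tu+(\xi\cdot\nabla)v-\rho v^\perp .
\end{equation}
In particular $v$ is continuous in time with values in $L^\sigma_{loc}(\overline{\Fo})$, and the vorticity is weakly continuous in $L^\sigma$. Because
\[
((v-\xi)\cdot\nabla)v+\rho v^\perp=\nabla\big(\tfrac12|v|^2-\xi\cdot v\big)+(\curl v)(v-\xi)^\perp,
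\]
the Euler equation becomes
\begin{equation}\label{Bern}
\eps\partial_tv+\eps\omega\,(v-\xi)^\perp+\nabla B=0,\qquad B:=\Pi+\tfrac12|v|^2-\xi\cdot v .
\end{equation}
The two laws \eqref{Newton} say that, for every rigid field $\eta=a+\beta y^\perp$,
\begin{equation}\label{Newton2}
m\,Q^Th''\cdot a+\mathcal J_0\,\rho'\beta=\eps\int_{\dS}\Pi\,\eta\cdot n\,ds .
\end{equation}

\subsection{Velocity decomposition}

Let $Z:=v-k$ and $b:=\xi-k$. By \eqref{BS}, we have $|k|\leq C$ on $\R^2$, and
\begin{equation}\label{b}
\|b\|_{C^\alpha(\dS)}\leq CY,\qquad b=Q^TW+\rho y^\perp+O(\eps^\alpha)\quad\text{on }\dS .
\end{equation}
As $\omega=0$ in $\So$, the field $k$ has zero flux and zero circulation on $\dS$. Hence $Z$ is harmonic, its circulation is $\gamma/\eps$, and $Z\cdot n=b\cdot n$. Lemma~\ref{Ext} yields
\begin{equation}\label{Dec}
v=k+Z,\qquad Z=\frac\gamma\eps H_0+N[b],\qquad |N[b]|\leq CY\langle y\rangle^{-2}.
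\end{equation}
It follows that $Q^T\big(u-K[w]-\gamma H(x-h)\big)$ equals $\frac\gamma\eps(H_0-H)+N[b]$ for $y\in\Fo$, and $-k-\frac\gamma\eps H$ for $y\in\So$. Both are bounded by $C(\eps^{-1}+Y)|y|^{-1}\langle y\rangle^{-1}$. Since $dx=\eps^2dy$, we get
\begin{equation}\label{Lq}
\|u-K[w]-\gamma H(\cdot-h)\|_{L^q(\R^2)}\leq C_q\,\eps^{2/q-1}(1+\eps Y),\qquad 1<q<2 .
\end{equation}

\subsection{Vorticity equation}

The vorticity equation holds across the boundary of the body. This is checked in Section~\ref{Sec:Tech}.

\begin{Lemma}\label{Transport}
The functions $u$ and $w$, extended by $0$, satisfy \eqref{Weak}.
\end{Lemma}

\section{Pressure force}\label{Sec:Force}

\subsection{An exact formula}

Multiplying \eqref{Bern} by $\nabla\Phi_\eta$ and integrating by parts gives the next lemma. The absence of a contribution from infinity is checked in Section~\ref{Sec:Tech}.

\begin{Lemma}\label{Green}
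For almost every $t$ and every rigid field $\eta$,
\[
\int_{\dS}B\,\eta\cdot n\,ds=-\eps\int_{\dS}\Phi_\eta\,\partial_t\xi\cdot n\,ds-\eps\int_{\Fo}\omega\,(v-\xi)^\perp\cdot\nabla\Phi_\eta\,dy .
\]
\end{Lemma}

\begin{Proposition}\label{Exact}
For almost every $t$ and every rigid field $\eta$,
\begin{equation}\label{Force}
\int_{\dS}\Pi\,\eta\cdot n\,ds=\int_{\dS}(Z\cdot\tau)\,b^\perp\cdot\eta\,ds+\int_{\dS}\big(\xi\cdot k-\tfrac12|k|^2\big)\eta\cdot n\,ds+\int_{\dS}B\,\eta\cdot n\,ds .
\end{equation}
\end{Proposition}

\begin{proof}
Inserting $v=k+Z$ in the definition of $B$, we find
\[
\Pi=\big(b\cdot Z-\tfrac12|Z|^2\big)+\big(\xi\cdot k-\tfrac12|k|^2\big)+B .
\]
By Lemma~\ref{Lamb} and $Z\cdot n=b\cdot n$, the first bracket contributes the integral over $\dS$ of
\[
(b\cdot Z)(\eta\cdot n)-(b\cdot n)(Z\cdot\eta)=(Z\cdot\tau)\big[(b\cdot\tau)(\eta\cdot n)-(b\cdot n)(\eta\cdot\tau)\big]=(Z\cdot\tau)\,b^\perp\cdot\eta ,
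\]
where we expanded the scalar products in the direct basis $(\tau,n)$.
\end{proof}

\subsection{Size of the terms}

\begin{Proposition}\label{ODE}
For almost every $t$,
\begin{align}
mh''&=\gamma W^\perp-\gamma\rho\,Q\zeta+R_1,\label{ODEh}\\
\mathcal J_0\rho'&=\gamma\,W\cdot Q\zeta+R_2,\label{ODErho}
\end{align}
with
\begin{equation}\label{Rem}
|R_1|+|R_2|\leq C\big(\eps^\alpha+\eps Y^2+\eps^2(|h''|+|\rho'|)\big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $|a|+|\beta|\leq1$. In view of \eqref{Newton2}, we multiply \eqref{Force} by $\eps$ and examine each term.

\medskip\noindent
{\bf 1.} By \eqref{Dec}, $\eps Z\cdot\tau=\gamma H_0\cdot\tau+O(\eps Y)$. By \eqref{b}, $|b|\leq CY$ and
\[
b^\perp\cdot\eta=(Q^TW^\perp-\rho y)\cdot a+\beta\,Q^TW\cdot y+O(\eps^\alpha).
\]
With \eqref{Zeta}, the first term therefore gives
\[
\gamma\,(Q^TW^\perp-\rho\zeta)\cdot a+\gamma\beta\,W\cdot Q\zeta+O(\eps^\alpha+\eps Y^2).
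\]

\noindent
{\bf 2.} The second term gives $O(\eps Y)$, because $k$ is bounded.

\medskip\noindent
{\bf 3.} For the third term we use Lemma~\ref{Green}. Since $\partial_t\xi=Q^Th''-\eps^{-1}\rho\,(Q^Th')^\perp+\rho'y^\perp$, we have
\[
\eps^2\Big|\int_{\dS}\Phi_\eta\,\partial_t\xi\cdot n\,ds\Big|\leq C\eps^2(|h''|+|\rho'|)+C\eps Y^2 .
\]
Next $|v-\xi|\leq C(\eps^{-1}+Y\langle y\rangle)$ by \eqref{Dec}, and $|\nabla\Phi_\eta|\leq C\langle y\rangle^{-2}$ by Lemma~\ref{Ext}. Hence
\[
\eps^2\Big|\int_{\Fo}\omega\,(v-\xi)^\perp\cdot\nabla\Phi_\eta\,dy\Big|
\leq C\eps\int_{\Fo}\frac{|\omega|}{\langle y\rangle^2}\,dy+C\eps^2Y\int_{\Fo}\frac{|\omega|}{|y|}\,dy .
\]
The first integral on the right is at most $C\|\omega\|_{L^\sigma}\leq C\eps^{-2/\sigma}$. The second one equals $\eps^{-1}\int|w|\,|x-h|^{-1}dx$, which is at most $C\eps^{-1}$ by \eqref{BS}. So the right hand side is $O(\eps^\alpha+\eps Y)$.

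\medskip
It remains to identify the coefficients of $a$ and $\beta$ in \eqref{Newton2}.
\end{proof}

\section{A priori estimates}\label{Sec:Apriori}

\begin{Proposition}\label{Apriori}
For every $T>0$ there are $\eps_T>0$ and $C_T>0$ such that, for $\eps\leq\eps_T$,
\[
Y+|h''|+|\rho'|\leq C_T\quad\text{and}\quad |R_1|+|R_2|\leq C_T\,\eps^\alpha\qquad\text{a.e. on }[0,T].
\]
\end{Proposition}

\begin{proof}
We have $|W|\leq CY$. For small $\eps$, the last term of \eqref{Rem} is absorbed by the left hand sides of \eqref{ODEh}--\eqref{ODErho}. We obtain, almost everywhere,
\begin{equation}\label{Acc}
Y'\leq|h''|+|\rho'|\leq C_1(Y+\eps Y^2).
\end{equation}
Let $M:=(1+|\ell_0|+|r_0|)e^{2C_1T}$ and $\eps<1/M$. As long as $\eps Y\leq1$ and $t\leq T$, Gronwall's lemma gives $Y\leq M<1/\eps$. By continuity $Y\leq M$ on the whole of $[0,T]$. The other bounds follow from \eqref{Acc} and \eqref{Rem}.
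\end{proof}

\section{Passage to the limit}\label{Sec:Limit}

We restore the superscripts and prove Theorem~\ref{Main}.

\subsection{Compactness}

By Proposition~\ref{Apriori}, a subsequence of $h^\eps$ converges to some $h$, weakly-$*$ in $W^{2,\infty}(0,T)$ and strongly in $C^1([0,T])$. In particular $h(0)=0$ and $h'(0)=\ell_0$.

By \eqref{BS} and \eqref{Lq}, $u^\eps$ is bounded in $L^\infty(0,T;L^{\sigma'}_{loc})$. By Lemma~\ref{Transport}, for each $\phi\in C_c^\infty(\R^2)$ the functions $t\mapsto\int w^\eps\phi\,dx$ are therefore uniformly Lipschitz. We apply Ascoli's theorem to a countable dense family of such $\phi$, and recall that $\|w^\eps(t)\|_{L^q}\leq\|w_0\|_{L^q}$. A diagonal extraction gives $w\in L^\infty(0,T;L^1\cap L^p)$ such that
\begin{equation}\label{CVw}
\int_{\R^2}w^\eps\phi\,dx\longrightarrow\int_{\R^2}w\phi\,dx\quad\text{in }C^0([0,T]),\quad\text{for all }\phi\in L^{q'}(\R^2),\ 1<q\leq p .
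\end{equation}
The case $q=p$ is the announced convergence of the vorticity. Moreover $w(0)=w_0$, since $w^\eps(0)=w_0\mathbf 1_{\eps\Fo}\to w_0$ in $L^1$.

\subsection{Limit of the fluid velocity}

For each $x$, the kernel $H(x-\cdot)$ belongs to $L^{\sigma'}+L^3$. So \eqref{CVw} shows that $K[w^\eps](\cdot,x)\to\tilde u(\cdot,x)$ in $C^0([0,T])$. By the H\"older bound \eqref{BS}, this convergence is locally uniform in $x$. Together with \eqref{Lq} and \eqref{Htrans}, it gives
\[
u^\eps\longrightarrow\tilde u+\gamma H(\cdot-h)\quad\text{in }C^0([0,T];L^q_{loc}(\R^2)),\quad q<2 .
\]
With $q=\sigma'$, the product $w^\eps u^\eps$ passes to the limit in \eqref{Weak} by weak/strong convergence. This proves \eqref{LimFluid} and \eqref{LimInit}. We have also obtained that
\begin{equation}\label{CVW}
W^\eps\longrightarrow h'-\tilde u(\cdot,h)\quad\text{uniformly on }[0,T].
\end{equation}

\subsection{Limit of the solid velocity}

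The function $\rho^\eps Q^\eps\zeta$ is bounded, and it is the time derivative of $-\eps(Q^\eps\zeta)^\perp$, which tends uniformly to $0$. Therefore
\begin{equation}\label{Osc}
\rho^\eps Q^\eps\zeta\longrightarrow0\quad\text{weakly-$*$ in }L^\infty(0,T).
\end{equation}
With \eqref{CVW} and Proposition~\ref{Apriori}, the limit of \eqref{ODEh} is \eqref{LimSolid}.

Finally we multiply \eqref{ODErho} by $\rho^\eps$ and integrate:
\[
\frac{\mathcal J_0}2\big(\rho^\eps(t)^2-\eps^2r_0^2\big)=\gamma\int_0^tW^\eps\cdot\rho^\eps Q^\eps\zeta+\int_0^t\rho^\eps R_2^\eps .
\]
The right hand side tends to $0$ by \eqref{CVW}, \eqref{Osc} and Proposition~\ref{Apriori}. Thus $\rho^\eps=(\eps\theta^\eps)'$ tends to $0$ at every $t\in[0,T]$. Since $\theta^\eps(0)=0$ and $\eps\theta^\eps$ is bounded in $W^{2,\infty}(0,T)$, it tends weakly-$*$ to $0$ in this space. The proof of Theorem~\ref{Main} is complete. \qed

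\section{Technical results}\label{Sec:Tech}

In this section $\eps$ is fixed, and the constants may depend on the solution.

\begin{proof}[Proof of Lemma~\ref{Lamb}]
The field $X:=\frac12|Z|^2\eta-(Z\cdot\eta)Z$ is divergence free in $\Fo$, because $\div Z=0$, $(Z\cdot\nabla)Z=\frac12\nabla|Z|^2$ and $\nabla\eta$ is skew-symmetric. On the circle $|y|=R$, with unit normal $\nu$, we have $\eta\cdot\nu=O(1)$. By \eqref{Laurent} we also have $|Z|^2=O(R^{-2})$, $Z\cdot\eta=O(1)$ and $Z\cdot\nu=O(R^{-2})$. The flux of $X$ through this circle is thus $O(1/R)$, so its flux through $\dS$ is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Transport}]
The curl of \eqref{Bern} reads $\eps\partial_t\omega+\div(\omega(v-\xi))=0$ in $(0,T)\times\Fo$. Let $d$ be the distance to $\So$. Near $\dS$, the function $f:=(v-\xi)\cdot\nabla d$ is bounded in $W^{1,\sigma}$ uniformly in time, and it vanishes on $\dS$. By Hardy's inequality, $f/d$ is bounded in $L^\sigma$ there. Multiply a test function on $(0,T)\times\R^2$ by $\chi(d/\delta)$, where $\chi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. At each time, the term containing $\chi'$ is at most
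\[
C\int_{0<d<2\delta}|\omega|\,\frac{|f|}{d}\,dy\leq C\delta^{1-2/\sigma}.
\]
Letting $\delta\to0$, we see that the equation holds in $(0,T)\times\R^2$. In the original variables it reads $\partial_tw+\div(uw)=0$, and the weak continuity of $w$ in time gives \eqref{Weak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Green}]
At a given time, $\omega$ has compact support. So $v_1-iv_2$ is holomorphic near infinity, where $|v|+|y||\nabla v|=O(|y|^{-1})$. By \eqref{Chain} and \eqref{Bern}, $\partial_tv$ and $\nabla B$ therefore belong to $L^\sigma(\Fo)$ for almost every $t$.

Write $N[\eta]=\nabla\Phi_\eta=\nabla^\perp\Psi_\eta$ as in \eqref{Pot}. Let $\chi_R:=\chi(\cdot/R)$, where now $\chi\in C_c^\infty(\R^2)$ equals $1$ near $0$ and $R$ is a large integer. Green's formula gives
\[
\int_{\Fo}\nabla B\cdot\nabla^\perp(\chi_R\Psi_\eta)\,dy=\int_{\dS}B\,\eta\cdot n\,ds,\qquad
\int_{\Fo}v\cdot\nabla(\chi_R\Phi_\eta)\,dy=\int_{\dS}\Phi_\eta\,\xi\cdot n\,ds .
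\]
We differentiate the second identity in time and let $R\to\infty$. Both $\nabla^\perp(\chi_R\Psi_\eta)$ and $\nabla(\chi_R\Phi_\eta)$ are dominated by $C\langle y\rangle^{-2}$, so they tend to $\nabla\Phi_\eta$ in $L^{\sigma'}$. We obtain
\[
\int_{\Fo}\nabla B\cdot\nabla\Phi_\eta\,dy=\int_{\dS}B\,\eta\cdot n\,ds,\qquad
\int_{\Fo}\partial_tv\cdot\nabla\Phi_\eta\,dy=\int_{\dS}\Phi_\eta\,\partial_t\xi\cdot n\,ds ,
\]
and the lemma follows from \eqref{Bern}.
\end{proof}

\end{document}
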